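\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Corol}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\s}[1]{\mathbf{#1}}
\newcommand{\ot}{\overline{\tau}}
\newcommand{\tN}{\widetilde{N}}

\title[A short proof of Kerov's conjecture]{A short proof of the positivity of Kerov's character polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Normalized characters of the symmetric groups on cycles are polynomials in free cumulants. S.~Kerov conjectured, and V.~F\'eray proved, that their coefficients are non-negative. We give a short and elementary proof of this theorem and of its extension to all conjugacy classes.

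We write down a linear form which reads the expansion in free cumulants on the monomials of Stanley's character formula, and we compute it with one sign-reversing involution. The combinatorial interpretation of the coefficients due to Do\l{}\k{e}ga, F\'eray and \'Sniady comes out of the same computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

\subsubsection{Characters and free cumulants}
P.~Biane \cite{Bi1} discovered that the characters of large symmetric groups are governed by a sequence of numbers $R_2(\lambda),R_3(\lambda),\ldots$ attached to a Young diagram $\lambda$, its free cumulants. S.~Kerov then showed that the normalized character on a cycle is a universal polynomial in these numbers, and conjectured that this polynomial has non-negative coefficients (see \cite{Bi2}). A.~Rattan and P.~\'Sniady \cite{RS} extended the conjecture to permutations with several cycles.

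\subsubsection{Earlier proofs}
We know of three proofs. All of them start from Stanley's formula, which writes a character as a signed sum of power series indexed by bicolored graphs.
\begin{itemize}
\item The first one is due to V.~F\'eray \cite{Fe1}. Each graph is given a map structure and is rewritten as a signed sum of forests, by an operation now called cyclic inclusion-exclusion. One has to prove that the rewriting is well defined, control its signs, and collect the forests into products of cumulants.
\item M.~Do\l{}\k{e}ga, V.~F\'eray and P.~\'Sniady \cite{DFS} found what the coefficients count. They expand characters in auxiliary functionals $S_j$, pass from the $S_j$ to the $R_j$, and transform the result with identities between coefficients of Stanley's polynomials. An alternating sum remains, which they evaluate by an Euler characteristic computation.
\item In \cite[Section 6]{Fe3}, V.~F\'eray extracts the coefficients with linear forms defined by their values on graphs. The existence of these forms rests on two results: a description of all linear relations between the series of graphs (the main theorem of that paper), and an invariance property taken from \cite{DFS}. The latter again comes from Euler characteristics, and an elementary proof is asked for.
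\end{itemize}

\subsubsection{The present proof}
We keep the plan of the third proof, which is to apply a linear form to Stanley's formula. But we define our form by an explicit formula \emph{on monomials} (definition \ref{deflambda}), so that its existence needs no proof. Its value on a graph is an alternating sum over chains of vertex sets, and one involution (lemma \ref{lemcancel}) computes this sum. Maps, auxiliary functionals, relations between graphs and topology are no longer needed.

The theorems themselves are not new. The expansion condition of paragraph \ref{parweight} and the appearance of alternating sums over chains come from \cite{DFS}. The fact that, among trees, only stars satisfy this condition is also known, see \cite{DFS,Fe3}. Linear forms defined by the signs of partial sums occur in another context in \cite{MNT}. Our contribution is the form on monomials and its direct evaluation.

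\subsection{Normalized characters and free cumulants}
We write $[k]=\{1,\ldots,k\}$ and $\N^\star=\{1,2,\ldots\}$. The set of cycles of a permutation $\sigma\in S(k)$, fixed points included, is denoted by $C(\sigma)$. Let $\mu\vdash k$ be a partition with $l(\mu)$ parts and let $\sigma\in S(k)$ have type $\mu$. For $\lambda\vdash n$ with $n\geq k$, we put
$$\Sigma_\mu(\lambda)=n(n-1)\cdots(n-k+1)\,\frac{\chi^\lambda(\sigma)}{\chi^\lambda(Id_n)},$$
where $\chi^\lambda$ is the irreducible character of $S(n)$ indexed by $\lambda$.

The $R_j(\lambda)$ are the free cumulants of the transition measure of $\lambda$, as in \cite{Bi1}. We use them only through theorems \ref{thexist} and \ref{thstan} below. These two theorems are the only results that the proof quotes. Both are older than the first proof of Kerov's conjecture, and neither gives the signs of the coefficients in free cumulants.

\subsection{Kerov's polynomials}
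The following result is due to S.~Kerov. See \cite[Theorem 1.1]{Bi2} for cycles. For a general $\mu$, see \cite[\S4 and \S10]{IO}: the function $\Sigma_\mu$ belongs to the algebra of polynomial functions on Young diagrams, and the free cumulants generate this algebra.

\begin{Th}\label{thexist}
For each $\mu\vdash k$, there is a polynomial $K_\mu$ with real coefficients such that $\Sigma_\mu(\lambda)=K_\mu\big(R_2(\lambda),R_3(\lambda),\ldots\big)$ for all diagrams $\lambda$ with at least $k$ boxes.
\end{Th}

For instance, $\Sigma_3=R_4+R_2$, $\ \Sigma_4=R_5+5R_3$ and $\Sigma_5=R_6+15R_4+5R_2^2+8R_2$. Our first goal is the following statement.

\begin{Th}[Kerov's conjecture, \cite{Fe1}]\label{mainth}
The coefficients of $K_k$ are non-negative integers, for all $k\geq1$.
\end{Th}

\subsection{Combinatorial formulas for characters and cumulants}
Let $\s p$ and $\s q$ be finitely supported sequences of non-negative integers. We denote by $\lambda(\s p,\s q)$ the diagram made, for each $i\geq 1$, of $p_i$ rows of length $q_i+q_{i+1}+\cdots$. In section \ref{sectgraphs}, we attach to each pair of permutations $(\tau,\ot)$ a power series $N^{\tau,\ot}$ in the variables $p_i$ and $q_i$.

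\begin{Th}\label{thstan}
Let $\sigma\in S(k)$ have type $\mu$ and let $j\geq 1$. On every diagram $\lambda(\s p,\s q)$ (with at least $k$ boxes for the first formula), one has
\begin{align}
\Sigma_\mu&=\sum_{\substack{\tau,\ot\in S(k)\\ \tau\ot=\sigma}}(-1)^{|C(\tau)|+l(\mu)}\,N^{\tau,\ot},\label{eqstan}\\
R_{j+1}&=\sum_{\substack{\tau,\ot\in S(j),\ \tau\ot=(1\,\ldots\,j)\\ |C(\tau)|+|C(\ot)|=j+1}}(-1)^{|C(\tau)|+1}\,N^{\tau,\ot}.\label{eqcum}
\end{align}
\end{Th}

Formula \eqref{eqstan} was conjectured by R.~Stanley \cite{St} and proved in \cite{Fe2}. A short proof is given in \cite[Theorem 2]{FS}. Formula \eqref{eqcum} is its top degree part for a cycle, see \cite{Ra} or \cite[\S3.2]{FS}.

We will regard $\Sigma_\mu$ and $R_{j+1}$ as the power series defined by these formulas. Theorem \ref{thexist} remains true for these series. Indeed, if we keep only $p_1,\ldots,p_m$ and $q_1,\ldots,q_m$, its two sides become polynomials which agree whenever all the variables are integers at least equal to $k$.

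\subsection{Generalized Kerov's polynomials}
When $\mu$ has several parts, positivity holds for the transitive part of \eqref{eqstan}. Call a factorization $\tau\ot=\sigma$ \emph{transitive} if the group generated by $\tau$ and $\ot$ has a single orbit on $[k]$, and set
\begin{equation}\label{eqdefprime}
\Sigma'_\mu=\sum_{\substack{\tau\ot=\sigma\\ \text{transitive}}}(-1)^{|C(\tau)|+1}\,N^{\tau,\ot}.
\end{equation}

\begin{Th}[\cite{Fe1}]\label{thgen}
For each $\mu\vdash k$, there is a unique polynomial $K'_\mu$ such that $\Sigma'_\mu=K'_\mu(R_2,\ldots,R_{k+1})$. Its coefficients are non-negative integers.
\end{Th}

Every factorization of a full cycle is transitive, so $\Sigma'_k=\Sigma_k$ and theorem \ref{mainth} is the case $\mu=(k)$. The proof also identifies the coefficients.

\begin{Th}[\cite{DFS}]\label{thcount}
The coefficient of $R_{j_1+1}\cdots R_{j_t+1}$ in $K'_\mu$ is the number of triples $(\tau,\ot,x)$ such that:
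\begin{itemize}
\item $\tau\ot=\sigma$ is a transitive factorization, with $|C(\ot)|=t$ and $|C(\tau)|=j_1+\cdots+j_t$;
\item $x$ is a function on $C(\ot)$ whose multiset of values is $\{j_1,\ldots,j_t\}$;
\item for each non-empty proper subset $B$ of $C(\ot)$, more than $\sum_{b\in B}x(b)$ cycles of $\tau$ meet a cycle of $B$.
\end{itemize}
\end{Th}

\subsection{Organization of the article}
Section \ref{sectgraphs} recalls the definition of the series $N$. Section \ref{sectchains} contains the involution. In section \ref{sectform}, we introduce the linear form and prove theorems \ref{thgen} and \ref{thcount}. Section \ref{sectcons}, which is not part of the proof, gives two consequences.

\section{Graphs and polynomials}\label{sectgraphs}

\subsection{From permutations to graphs}
A \emph{bicolored graph} $G$ is a finite graph, with multiple edges allowed, whose non-empty vertex set $V$ is split into white vertices $V_w$ and black vertices $V_b$, each edge having one end of each color. We denote by $c(G)$ its number of connected components.

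\begin{Def}
For $\tau,\ot\in S(k)$, the graph $G^{\tau,\ot}$ has $V_w=C(\tau)$ and $V_b=C(\ot)$. For each $i\in[k]$, an edge joins the cycle of $\tau$ and the cycle of $\ot$ which contain $i$.
\end{Def}

The components of $G^{\tau,\ot}$ correspond to the orbits of the group generated by $\tau$ and $\ot$. Hence the graphs appearing in \eqref{eqdefprime} are connected. Those appearing in \eqref{eqcum} are connected with $j$ edges and $j+1$ vertices, so they are trees.

\subsection{From graphs to polynomials}
\begin{Def}
A function $\psi:V\to\N^\star$ is \emph{admissible} if $\psi(w)\leq\psi(b)$ whenever the white vertex $w$ is adjacent to the black vertex $b$. We put
$$N(G)=\sum_{\psi\text{ admissible}}\ \prod_{w\in V_w}p_{\psi(w)}\prod_{b\in V_b}q_{\psi(b)},\qquad \tN(G)=(-1)^{|V_w|+c(G)}N(G),$$
and $N^{\tau,\ot}=N(G^{\tau,\ot})$.
\end{Def}

Both $N$ and $\tN$ send disjoint unions to products. Formulas \eqref{eqdefprime} and \eqref{eqcum} now read
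\begin{equation}\label{eqgraphs}
\Sigma'_\mu=\sum_{\substack{\tau\ot=\sigma\\ \text{transitive}}}\tN(G^{\tau,\ot}),\qquad
R_{j+1}=\sum_{T\in\mathcal T_j}\tN(T),
\end{equation}
where $\mathcal T_j$ is the family of the trees $G^{\tau,\ot}$, indexed by the factorizations in \eqref{eqcum}.

\begin{Lem}\label{lempoly}
The series $\Sigma'_\mu$ is a polynomial in $R_2,R_3,\ldots$ with real coefficients.
\end{Lem}

\begin{proof}
If $\tau\ot=\sigma$, each orbit of the group generated by $\tau$ and $\ot$ is a union of cycles of $\sigma$. Sorting the terms of \eqref{eqstan} according to these orbits gives
$$(-1)^{l(\mu)}\Sigma_\mu=\sum_{\Pi}\ \prod_{I\in\Pi}\big(-\Sigma'_{\mu_I}\big).$$
Here $\Pi$ runs over the set partitions of $[l(\mu)]$, and $\mu_I$ has parts $(\mu_i)_{i\in I}$. The term with one block is $-\Sigma'_\mu$, and the others involve only shorter partitions. The lemma follows from theorem \ref{thexist} by induction on $l(\mu)$.
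\end{proof}

\section{Chain cancellation}\label{sectchains}

\subsection{Weightings}\label{parweight}
\begin{Def}
Let $G$ be a bicolored graph.
\begin{itemize}
\item A set $A\subseteq V$ is \emph{closed} if it contains all the neighbors of its black vertices.
\item A \emph{weighting} is a function $x$ on $V$ which equals $-1$ on white vertices, takes positive integer values on black vertices, and has total sum $0$. The weight of a set $A$ is $x(A)=\sum_{v\in A}x(v)$.
\item A weighting is \emph{expanding} if $x(A)\leq0$ for all closed sets $A$, with equality exactly when $A$ is a union of connected components.
\end{itemize}
\end{Def}

Unions and intersections of closed sets are closed. A set and its complement are both closed if and only if the set is a union of components.

Let $r_2,r_3,\ldots$ be indeterminates. We put
$$r^x=\prod_{b\in V_b}r_{x(b)+1},\qquad \E(G)=\sum_{x\text{ expanding}}r^x.$$
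A function on $V$ is an expanding weighting if and only if its restriction to each component is one. Therefore $\E$ sends disjoint unions to products.

\subsection{Signs}
Fix a weighting $x$ of $G$. A set is called \emph{heavy} if it is closed and has non-negative weight. A \emph{heavy chain} of length $h$ is a chain of heavy sets
$$\emptyset=A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_h=V.$$

\begin{Lem}\label{lemcancel}
One has
$$\sum_{\text{heavy chains}}(-1)^{h}=\begin{cases}(-1)^{c(G)}&\text{if $x$ is expanding,}\\ 0&\text{otherwise.}\end{cases}$$
\end{Lem}

\begin{proof}
\emph{First case: $x$ is expanding.} The heavy sets are the unions of components. So the number of heavy chains of length $h$ is the number $s_h$ of surjections from the set of components onto $[h]$. It remains to put $n=-1$ in the polynomial identity $\sum_h s_h\binom nh=n^{c(G)}$.

\smallskip
\emph{Second case: $x$ is not expanding.} We first choose a set $M$, of maximal weight among closed sets, such that $V\setminus M$ is not heavy. If the maximal weight is positive, any $M$ attaining it will do, because $x(V\setminus M)<0$. Otherwise the maximal weight is $0$. Then every union of components has weight $0$, since both it and its complement are closed. As $x$ is not expanding, some closed set $M$ of weight $0$ is not a union of components, and $V\setminus M$ is not closed.

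If $A$ is heavy, then so is $A\cap M$. Indeed, $x(A\cup M)\leq x(M)$ by maximality, whence
\begin{equation}\label{eqmeet}
x(A\cap M)=x(A)+x(M)-x(A\cup M)\geq x(A)\geq 0.
\end{equation}

Now take a heavy chain, and let $A^-$ be its largest member disjoint from $M$. Since $A^-$ is heavy and $V\setminus M$ is not, we have $A^-\cup M\neq V$. Let $A^+$ be the smallest member of the chain which is not contained in $A^-\cup M$. It strictly contains $A^-$, so it meets $M$. Consider the set
$$A^\ast=A^+\cap(A^-\cup M)=A^-\sqcup(A^+\cap M).$$
\begin{itemize}
\item It is heavy: by \eqref{eqmeet}, it is a disjoint union of two heavy sets.
\item It is comparable with every member of the chain. The members strictly below $A^+$ are contained in both $A^+$ and $A^-\cup M$, hence in $A^\ast$. The other members contain $A^+$, hence $A^\ast$.
\item It meets $M$ and is contained in $A^-\cup M$. In particular, it is neither $\emptyset$ nor $V$.
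\end{itemize}
Remove $A^\ast$ from the chain if it is a member, and insert it otherwise. We obtain a heavy chain whose length differs by one. By the third point, the new chain has the same $A^-$ and the same $A^+$, hence the same $A^\ast$. We have built a sign-reversing involution on heavy chains, so the sum is zero.
\end{proof}

\begin{Rem}
The sum above is the M\"obius function of the poset of heavy sets. The second case is in the spirit of H.~Crapo's complementation theorem \cite{Cr}, with $M$ in the role of an element without complement.
\end{Rem}

\section{A linear form and cumulants}\label{sectform}

\subsection{The linear form}
A monomial $p_{\alpha_1}\cdots p_{\alpha_s}\,q_{\beta_1}\cdots q_{\beta_t}$ is \emph{packed of length $h$} if the set of all its indices $\alpha_u$ and $\beta_u$ is $[h]$.

\begin{Def}\label{deflambda}
On a packed monomial of length $h$, we put
$$\Lambda\big(p_{\alpha_1}\cdots p_{\alpha_s}\,q_{\beta_1}\cdots q_{\beta_t}\big)=(-1)^{h+s}\sum r_{x_1+1}\cdots r_{x_t+1},$$
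where the sum runs over the sequences of positive integers $(x_1,\ldots,x_t)$ of sum $s$ such that
\begin{equation}\label{eqballot}
\sum_{u\,:\,\beta_u\leq i}x_u\ \geq\ \big|\{u:\alpha_u\leq i\}\big|\qquad\text{for all }i\in[h].
\end{equation}
In particular $\Lambda(1)=1$. On the monomials which are not packed, $\Lambda$ is zero.
\end{Def}

This does not depend on the order in which the factors are written. There are finitely many packed monomials of each degree, so $\Lambda$ extends to a linear map from real power series of bounded degree to $\R[r_2,r_3,\ldots]$.

\begin{Prop}\label{propgraph}
For every bicolored graph $G$, one has $\Lambda\big(\tN(G)\big)=\E(G)$.
\end{Prop}

\begin{proof}
The monomial of a function $\psi:V\to\N^\star$ is packed of length $h$ if and only if $\psi(V)=[h]$. Such functions are in bijection with the chains $\emptyset=A_0\subsetneq\cdots\subsetneq A_h=V$, through
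$$A_i=\{v\in V:\psi(v)\leq i\}.$$
The function $\psi$ is admissible if and only if all the $A_i$ are closed.

In the monomial of $\psi$, the letters $p$ correspond to the white vertices and the letters $q$ to the black ones. So a sequence of positive integers $(x_1,\ldots,x_t)$ of sum $s$ is the same thing as a weighting $x$ of $G$, and condition \eqref{eqballot} says that $x(A_i)\geq0$ for all $i$. Summing first over $\psi$, we get
$$\Lambda\big(N(G)\big)=(-1)^{|V_w|}\sum_{x\text{ weighting}}r^x\sum_{\substack{\text{heavy chains}\\ \text{for }x}}(-1)^h.$$
By lemma \ref{lemcancel}, the right-hand side is $(-1)^{|V_w|+c(G)}\E(G)$.
\end{proof}

\subsection{Its value on free cumulants}
\begin{Lem}\label{lemtree}
Let $T$ be a bicolored tree with $j\geq1$ edges. Then $\E(T)=r_{j+1}$ if $T$ has only one black vertex, and $\E(T)=0$ otherwise.
\end{Lem}

\begin{proof}
If $T$ has one black vertex, its only weighting gives weight $j$ to this vertex. It is expanding, because a closed set other than $V$ contains only white vertices.

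Otherwise, some white vertex $w$ has two distinct neighbors $b$ and $b'$. Erasing the edge $wb$ splits $V$ into two parts $U\ni w$ and $U'\ni b$. The sets $U$ and $U'\cup\{w\}$ are closed and non-empty. They are different from $V$, since the first misses $b$ and the second misses $b'$. For an expanding weighting, both weights would be negative integers. But their sum is $x(V)+x(w)=-1$.
\end{proof}

\begin{Prop}\label{propcum}
For every polynomial $P$ with real coefficients,
$$\Lambda\big(P(R_2,R_3,\ldots)\big)=P(r_2,r_3,\ldots).$$
\end{Prop}

\begin{proof}
Exactly one tree of the family $\mathcal T_j$ has a single black vertex, because $|C(\ot)|=1$ forces $|C(\tau)|=j$, that is $\tau=Id_j$. So lemma \ref{lemtree} gives $\sum_{T\in\mathcal T_j}\E(T)=r_{j+1}$. Now use \eqref{eqgraphs}, proposition \ref{propgraph}, and the multiplicativity of $\tN$ and $\E$:
$$\Lambda\big(R_{j_1+1}\cdots R_{j_t+1}\big)=\sum_{T_1\in\mathcal T_{j_1},\,\ldots,\,T_t\in\mathcal T_{j_t}}\E(T_1\sqcup\cdots\sqcup T_t)=r_{j_1+1}\cdots r_{j_t+1}.$$
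We conclude by linearity.
\end{proof}

\subsection{End of the proof of the main theorems}
By lemma \ref{lempoly}, we can write $\Sigma'_\mu=K'_\mu(R_2,R_3,\ldots)$ for some polynomial $K'_\mu$. Apply $\Lambda$ to this equality. Proposition \ref{propcum} on one side, and \eqref{eqgraphs} with proposition \ref{propgraph} on the other, give
\begin{equation}\label{eqfinal}
K'_\mu(r_2,r_3,\ldots)=\sum_{\substack{\tau\ot=\sigma\\ \text{transitive}}}\E(G^{\tau,\ot}).
\end{equation}
Hence $K'_\mu$ is unique and its coefficients are non-negative integers. Only $r_2,\ldots,r_{k+1}$ occur, since every weighting satisfies $x(b)\leq|C(\tau)|\leq k$. This proves theorem \ref{thgen}, and with it theorem \ref{mainth}.

For theorem \ref{thcount}, we spell out the expansion condition on a connected graph $G^{\tau,\ot}$. It requires a negative weight for each closed set $A\neq\emptyset,V$. Let $B=A\cap V_b$. We have $B\neq V_b$, because every white vertex has a neighbor. If $B$ is empty, the weight of $A$ is always negative. For a given non-empty proper subset $B$ of $V_b$, the largest weight is obtained when $A$ consists of $B$ and its neighbors. This weight is negative if and only if $B$ has more than $x(B)$ neighbors. So theorem \ref{thcount} is a restatement of \eqref{eqfinal}. \qed

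\section{Two consequences}\label{sectcons}

\subsection{Low degrees in $R$}
Theorem \ref{thcount} contains the known descriptions of the linear terms \cite{Bi2,RS} and of the quadratic terms \cite{Fe1}.
\begin{itemize}
\item The coefficient of $R_d$ in $K'_\mu$ counts the factorizations of $\sigma$ in which $\ot$ is a full cycle and $\tau$ has $d-1$ cycles.
\item The coefficient of $R_dR_e$ counts the transitive factorizations in which $\tau$ has $d+e-2$ cycles and $\ot$ has two numbered cycles, the first meeting at least $d$ cycles of $\tau$ and the second at least $e$. This number has to be halved if $d=e$.
\end{itemize}

\begin{example}
Take $\sigma=(12)(34)$. Among the six factorizations in which $\ot$ is a $4$-cycle, $\tau$ is a transposition in four cases and a $4$-cycle in two. A connected graph with four edges has at most five vertices, so the only other possible monomial is $R_2^2$. For this monomial, each cycle of $\ot$ must meet both cycles of $\tau$, which leaves $\ot=(13)(24)$ and $\ot=(14)(23)$. Thus $\Sigma'_{2,2}=4R_4+2R_2^2+2R_2$.
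\end{example}

\subsection{Cyclic inclusion-exclusion}
Lemma \ref{lemcancel} also gives an elementary proof of the invariance property on which the approach of \cite[Section 6]{Fe3} relies. Let $L$ be an oriented cycle of a bicolored graph $G$, and let $E(L)$ be the set of edges that $L$ crosses from white to black.

\begin{Corol}
For every weighting $x$ of $G$, one has
$$\sum_{F}(-1)^{|F|+c(G\setminus F)}=0,$$
where $F$ runs over the subsets of $E(L)$ such that $x$ is expanding for $G\setminus F$.
\end{Corol}

\begin{proof}
Encode chains by surjections $\psi:V\to[h]$, as in the proof of proposition \ref{propgraph}. By lemma \ref{lemcancel}, it is enough to prove that, for a fixed $\psi$, the sum of $(-1)^{|F|}$ over the subsets $F\subseteq E(L)$ such that $\psi$ is admissible for $G\setminus F$ is zero.

We argue as in \cite[Section 3]{Fe3}. If the sum is not empty, $\psi$ weakly decreases along the steps of $L$ from black to white. As $L$ is a cycle, $\psi$ cannot strictly decrease along all the other steps. So some edge $wb$ of $E(L)$ satisfies $\psi(w)\leq\psi(b)$. Adding this edge to $F$, or removing it, pairs off the terms with opposite signs.
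\end{proof}

\end{document}
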